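\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the algebraic concordance classes of achiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which classes of Levine's algebraic concordance group contain an achiral knot. A knot $K$ is algebraically concordant to a $-$achiral knot if and only if its $(2,1)$-cable is algebraically slice. It is algebraically concordant to a $+$achiral knot if and only if $K\#K$ is algebraically slice and its Alexander polynomial is, modulo 2, a product of cyclotomic polynomials and of a norm $f(t)f(t^{-1})$. We deduce that achiral knots generate exactly the subgroup of classes of order at most 2. Those which satisfy the Kawauchi conjecture generate only a subgroup of infinite index in it.
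\end{abstract}

\section{Introduction}

In Levine's algebraic concordance group $\G$ (\cite{L1}, \cite{L2}), the mirror image of a knot represents its inverse. An achiral knot therefore has order at most 2 in $\G$. This accounts for the two oldest tests of chirality: the signature of an achiral knot is zero, and its determinant is a sum of two squares. About the converse, Gordon asked (see \cite{CM}):

\begin{question}[Gordon]
Is every element of order 2 in the knot concordance group represented by a $-$achiral knot?
\end{question}

Coray and Michel (\cite{CM}) studied the algebraic form of this question and found classes of order 2 in $\G$ which contain no $-$achiral knot. One obstruction can be read on the Conway polynomial. By Hartley and Kawauchi (\cite{HK}, \cite{H}), the polynomial of a $-$achiral knot splits as $C(z)=F(z)F(-z)$, and by Boyle and Chen (\cite{BC}) every $F\in\Z[z]$ with $F(0)=1$ comes from a strongly $-$achiral knot. Kawauchi conjectured the same splitting for $+$achiral knots, but Ermotti, Quach Hongler and Weber (\cite{EQW}) gave a counterexample with a symmetry of order 4. Conant (\cite{Co}) has since proved that the splitting always holds modulo 4. Strongly $+$achiral knots are algebraically slice, by a theorem of Long (\cite{Lo}).

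We solve the algebraic problem completely, for both signs of achirality. Let us say that a knot $K$ is {\bf cyclotomic modulo 2} if its Alexander polynomial satisfies
\[
\Delta_K(t)\doteq \psi(t)f(t)f(t^{-1})\quad\text{in }\F_2[t^{\pm1}]
\]
for some polynomial $f$ and some product $\psi$, possibly empty, of cyclotomic polynomials. Here $\doteq$ is equality up to a unit.

\begin{theorem}\label{main}
Let $K$ be a knot in $S^3$.

1) $K$ is algebraically concordant to a $-$achiral knot if and only if its $(2,1)$-cable is algebraically slice. It is then algebraically concordant to a strongly $-$achiral knot.

2) $K$ is algebraically concordant to a $+$achiral knot if and only if $K\#K$ is algebraically slice and $K$ is cyclotomic modulo 2.

3) $K\#K$ is algebraically slice if and only if $K$ is algebraically concordant to a sum $K_+\#K_-$, where $K_+$ is $+$achiral of order 4 and $K_-$ is strongly $-$achiral.
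\end{theorem}

Thus achirality accounts for every element of order 2 in $\G$, provided that both signs are used. Counterexamples to the Kawauchi conjecture are indispensable for this, and one summand does not always suffice (Corollary \ref{cor}). Gordon's question for geometric concordance is not settled here.

The necessity of the conditions is close to known results: see \cite{H}, \cite{Ka} and \cite{KW} for 1) and \cite{Co} for 2). Our contribution is their sufficiency. A class of $\G$ is not determined by its Alexander polynomial, so we must realize Hermitian forms and not only polynomials.

In Section 2, we construct achiral knots from Hermitian matrices with a symmetry. In Section 3, we prove 1). In Section 4, we prove 2) and 3); the main difficulty there is the prime 2. The necessity of the conditions is proved in the appendix.

We use the following terminology.

\begin{definition}
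An oriented knot $K$ is {\it $\pm$achiral} if some orientation-reversing diffeomorphism $h$ of $S^3$ sends $K$ to itself, with the same orientation for the sign $+$ and with the opposite one for the sign $-$. We add {\it strongly} if $h$ can be taken to be an involution, and {\it of order 4} if $h$ can be taken of order 4.
\end{definition}

The $+$achiral, the $-$achiral and the strongly $-$achiral knots each form a family closed under connected sum.

\section{A construction of achiral knots}

\subsection{Hermitian matrices}

Let $\Lambda=\Z[t^{\pm1}]$, with the involution $\bar t=t^{-1}$. Put $N(x)=x\bar x$, $A^*=\bar A^T$ and
\[
w=z^2=(t-1)+(t^{-1}-1).
\]
We normalize $\Delta_K$ so that $\Delta_K(t)=C_K(z)$. Let $R$ be the ring of fractions $p/q$ with $p,q\in\Lambda$ and $q(1)=\pm1$, and let $R_0$ be its subring fixed by the involution. One can always take $q\in\Z[w]$ with $q=1$ at $t=1$. An element of $R$ is a unit if and only if its value at $t=1$ is $\pm1$. The elements of $R$ vanishing at $t=1$ form the ideal $(1-t)R$, and those of $R_0$ form $wR_0$.

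Let $W$ be the Witt group of Hermitian forms over $\Q(t)$. We write $\la a_1,\dots,a_n\ra$ for a diagonal form and $\la a\ra\xi$ for the form $\xi$ scaled by $a$. A Hermitian matrix $A$ over $\Lambda$ with $\det A\neq0$ defines a linking form on its cokernel. This induces the usual boundary homomorphism $\partial$ from $W$ to the Witt group of linking forms over $\Q[t^{\pm1}]$. We say that $A$ {\it presents} $K$ if its linking form is the Blanchfield form of $K$; then $\det A=\pm\Delta_K$. We say that $A$ is {\it even} if the diagonal entries of $A(1)$ are even.

Let us recall four classical facts.

1) The Blanchfield form embeds $\G$ in the Witt group of linking forms over $\Q[t^{\pm1}]$ (\cite{L2}, \cite{Ke}). So we may write $[K]=\partial A$ when $A$ presents $K$. Reversing the orientation of $K$ does not change $[K]$. A linking form over $\Q[t^{\pm1}]$ whose Witt class is zero has a Lagrangian, i.e.\ a submodule equal to its orthogonal.

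2) Every knot is presented by a matrix $A$ with $A(1)=\left(\begin{smallmatrix}V_0&-I\\-I&0\end{smallmatrix}\right)$, where $V_0$ is the Seifert form on the first half of a symplectic basis (\cite{Ko}, \cite{BF}). Hence a knot with Arf invariant zero is presented by an even matrix $A$ such that $A(1)$ has signature zero.

3) Let $U$ be a trivial knot, and let $L$ be a $\pm1$-framed link which is trivial in $S^3$ and whose components have linking number zero with $U$. Surgery on $L$ turns $U$ into a knot $K$ in $S^3$. The $\Lambda$-valued linking matrix of the lifts of $L$ to the infinite cyclic cover of $S^3\setminus U$ presents $K$ (see \cite{L3}, \cite{BF}). Sign conventions will not matter, since we apply this only to achiral knots.

4) The substitution $t\mapsto t^n$ defines an endomorphism $i_n$ of $\G$, with $i_0=0$. A satellite with pattern knot $P$, companion $J$ and winding number $n$ has class $[P]+i_n[J]$ and polynomial $\Delta_P(t)\Delta_J(t^n)$ (\cite{LM}). In particular the $(2,1)$-cable of $K$ has class $i_2[K]$.

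Let $H_n=\left(\begin{smallmatrix}0&I_n\\I_n&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lattice}
Let $A$ be an even Hermitian matrix over $\Lambda$ such that $A(1)$ is unimodular of signature zero and $\partial A=0$. Put $\delta=\det A$. Then, for some $k$, the matrix $A\oplus H_k$ is congruent over $\Lambda[1/\delta]$ to a matrix $H_m$.
\end{lemma}

\begin{proof}
Equip $\Q(t)^n$ with the form $x^*Ay$. A Lagrangian of the linking form corresponds to a self-dual $\Q[t^{\pm1}]$-lattice $M_\Q$ between $\Q[t^{\pm1}]^n$ and $A^{-1}\Q[t^{\pm1}]^n$. Put $M=M_\Q\cap A^{-1}\Lambda^n$.

Let us localize at the primes of height one of $\Lambda$. At a prime number $p$, the element $\delta$ is a unit because $\delta(1)=\pm1$, so $M$ agrees with $\Lambda^n$. At the other primes $M$ agrees with $M_\Q$. The intersection of these localizations lies in $M_\Q$ and in $A^{-1}\Lambda^n$, so it is $M$. Hence $M$ is reflexive and self-dual. Since $\Lambda$ is regular of dimension 2, the module $M$ is projective, and therefore free (\cite{Sw}).

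Its Gram matrix is unimodular over $\Lambda$ and congruent to $A$ over $\Lambda[1/\delta]$. At $t=1$ it is thus even of signature zero. An even matrix has the form $Y+Y^*$, and evaluation at $t=1$ is an isomorphism of Wall groups $L_0(\Lambda)\cong L_0(\Z)$ (\cite{Sh}). So the Gram matrix is stably hyperbolic.
\end{proof}

\subsection{Symmetric surgery}

The following is an equivariant version of Levine's construction (\cite{L3}). In the negative case and for one pair of surgery curves, such a construction is due to Boyle and Chen (\cite{BC}).

Let $U=\{z_2=0\}\subset S^3\subset\mathbf{C}^2$. The infinite cyclic cover of $S^3\setminus U$ has coordinates $z_1$ and $\theta=\arg z_2$, and $t$ adds $2\pi$ to $\theta$. We consider two finite groups $G$ of symmetries of $U$, and in each case the group $\Gamma$ of all lifts of elements of $G$.

{\it Negative case.} $G$ is generated by $(z_1,z_2)\mapsto(\bar z_1,-z_2)$. Then $\Gamma$ is generated by $\tau(z_1,\theta)=(\bar z_1,\theta+\pi)$, and $\tau^2=t$.

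{\it Positive case.} $G$ is generated by $(z_1,z_2)\mapsto(iz_1,\bar z_2)$. Then $\Gamma$ is generated by $t$ and $h(z_1,\theta)=(iz_1,-\theta)$, with $h^4=1$ and $ht=t^{-1}h$.

Let $\epsilon:\Gamma\to\{\pm1\}$ be the orientation character. Put $\gamma^\dagger=\epsilon(\gamma)\gamma^{-1}$, and extend $\dagger$ to matrices over $\Z\Gamma$ by linearity and transposition. Let $L$ be a $G$-invariant framed link made of the free orbits of curves $L_1,\dots,L_n$, which have closed lifts $\tilde L_i$. Its linking numbers and framings are recorded by the matrix
\[
\mathbf{A}_{ij}=\sum_{\gamma\in\Gamma}\operatorname{lk}(\tilde L_i,\gamma\tilde L_j)\,\gamma ,\qquad \mathbf{A}^\dagger=\mathbf{A}.
\]

\begin{lemma}\label{surgery}
Let $E$ be a diagonal matrix with entries $\pm1$. The following matrices are realized by links $L$ which are trivial and $\pm1$-framed in $S^3$:

1) in both cases, $E+Y+Y^\dagger$, where $Y$ has its entries in $(1-t)\Z\Gamma$;

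2) in the negative case, every $\mathbf{A}=\mathbf{A}^\dagger$ congruent to $E$ modulo $1-t$.
\end{lemma}

\begin{proof}
1) Small circles realize $E$. Let $i,j$ be indices and let $\gamma\in\Gamma$ lie over $g\in G$. Choose a small ball which meets $U$ in an unknotted arc and is disjoint from $L$ and from its own translates. Push into this ball a finger of $L_i$ and a finger of $gL_j$. By winding the second one around $U$, we may arrange that the fingers of $\tilde L_i$ and $\gamma\tilde L_j$ end side by side. By general position this extends to an equivariant isotopy in $S^3\setminus U$.

In the ball, insert the Borromean pure braid on the two fingers and $U$, and repeat this equivariantly. If $U$ is erased, the braid becomes trivial. So $L$ remains a trivial link, and we keep its framings in $S^3$. In the complement of $U$, the move consists of two crossing changes of opposite signs between the fingers, separated by one turn around $U$. It therefore adds $\pm(1-t)\gamma$ to $\mathbf{A}_{ij}$, with the sign of our choice, and the image of this term under $\dagger$ to $\mathbf{A}_{ji}$. A sequence of such moves gives 1).

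2) The moves above give all the required entries off the diagonal, and all the required even powers of $\tau$ on the diagonal. The odd part of a diagonal entry is an integral combination of the $u_k=\tau^k-\tau^{-k}$ with $k$ odd. The moves add $\pm(u_k-u_{k+2})$ for any odd $k$, and $u_{-1}=-u_1$. So they give every combination whose coefficients have an even sum.

It remains to change the parity of this sum. Push a finger of $L_i$ close to a fixed point of $G$, so that it overlaps its image as in the second Reidemeister move. The two crossings are exchanged by $G$. Change both of them. The link is still trivial in $S^3$, and $\mathbf{A}_{ii}$ changes by $\pm u_k$ for some odd $k$.
\end{proof}

Surgery on such a link gives back $S^3$. The action of $G$ extends over the surgery tori, because it permutes them freely and respects the framings. So $U$ becomes a strongly $-$achiral knot in the negative case, and a $+$achiral knot of order 4 in the positive case.

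\begin{proposition}\label{neg}
Let $A=A^*$ and $B=-t^{-1}B^*$ be matrices over $R$, with $A(1)$ unimodular and $B(1)=0$. Then there is a strongly $-$achiral knot $K$ with
\[
[K]=\partial\begin{pmatrix}A&B\\B^*&-A\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
We begin with three normalizations which do not change the Witt class. Add the block $\la1,-1\ra$ to $A$ and a zero block to $B$. Then $A(1)$ is odd and indefinite, so an integral congruence, applied to $A$ and $B$, makes it diagonal. Finally multiply $A$ and $B$ by $q^2$, where $q\in\Z[w]$ is a common denominator with value 1 at $t=1$.

Now apply Lemma \ref{surgery} to $\mathbf{A}=A+B\tau$. Since $\tau$ changes the sign of linking numbers, the linking matrix of the curves $\tilde L_i$, $\tau\tilde L_i$ over $\Lambda$ is the one in the statement.
\end{proof}

For $A$ Hermitian and $B$ symmetric, put
\[
M(A,B)=\begin{pmatrix}A&B\\ \bar B&-\bar A\end{pmatrix}.
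\]

\begin{definition}
Let $\E\subset W$ be the subgroup formed by the classes of the matrices $M(A,Y+Y^T)$, where $A=A^*$ and $Y$ are matrices over $R$ with $A(1)$ unimodular and $Y(1)=0$.
\end{definition}

\begin{proposition}\label{pos}
For every $\xi\in\E$ there is a $+$achiral knot $K$ of order 4 such that $[K]=\partial(\la2\ra\xi)$ and such that $\Delta_K$ is congruent modulo 2 to a square in $\Z[w]$.
\end{proposition}

\begin{proof}
Let $\xi$ be the class of $M(A,Y+Y^T)$. After the same normalizations, $A$ and $Y$ have entries in $\Lambda$ and $A(1)$ is diagonal. Apply Lemma \ref{surgery} to
\[
\mathbf{A}=A+Yh+(Yh)^\dagger=A+Yh-Y^Th^3 .
\]
The map $h$ changes a $\Lambda$-valued linking number $x$ into $-\bar x$. Hence the curves $h^k\tilde L_i$, for $k=0,1,2,3$, have the linking matrix
\[
\begin{pmatrix}S&T\\T&S\end{pmatrix},\qquad
S=\begin{pmatrix}A&Y\\Y^*&-\bar A\end{pmatrix},\qquad
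T=\begin{pmatrix}0&-Y^T\\-\bar Y&0\end{pmatrix}.
\]
Over $\Q(t)$ this is congruent to $2(S+T)\oplus2(S-T)$, and $S-T=M(A,Y+Y^T)$. Moreover
\begin{equation}\label{det}
\Delta_K=\pm\det(S+T)\det(S-T),
\end{equation}
and the two factors are congruent modulo 2.

It remains to see that $S+T$ is zero in $W$, which is the algebraic content of Long's theorem. For this form, the antilinear involution $\sigma(x,y)=(\bar y,\bar x)$ satisfies $\la\sigma u,\sigma v\ra=-\overline{\la u,v\ra}$. Its fixed vectors form a $\Q(w)$-structure. On them the form is $t-t^{-1}$ times an alternating form, so it has an isotropic subspace of half dimension.
\end{proof}

\section{The classes of $-$achiral knots}

In this section $\tau$ is a variable with $\tau^2=t$ and $\bar\tau=\tau^{-1}$. Two points $\tau=\pm1$ lie over $t=1$. The next lemma will let us normalize a congruence at both of them.

\begin{lemma}\label{level}
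Let $O$ be an integral isometry of $H_n$ with $O\equiv I \pmod 2$. Then there is a matrix $Y$ over $\Z[\tau^{\pm1}]$ with $Y^*H_nY=H_n$, $Y(1)=I$ and $Y(-1)=O$.
\end{lemma}

\begin{proof}
The values $Y(-1)$ form a normal subgroup of the integral isometry group, and they are congruent to $I$ modulo 2. Write vectors as $\sum a_ie_i+\sum b_if_i$ in the hyperbolic basis. Take $Y=P\oplus(P^*)^{-1}$, where $P$ is either an elementary matrix with off-diagonal entry $1-\tau$, or the identity matrix with one entry replaced by $\tau$. We see that the subgroup contains the moves
\[
(a_i,b_j)\mapsto(a_i+2ka_j,\ b_j-2kb_i)\quad(i\neq j),\qquad (a_i,b_i)\mapsto(-a_i,-b_i).
\]
It also contains their conjugates by the exchange of $e_i$ and $f_i$ for all $i\geq2$.

For the vector $Oe_1$, the coordinate $a_1$ is odd and all the others are even. The Euclidean algorithm with even quotients reduces a pair (odd, even) to a pair (odd, 0). So our moves make $a_2=\dots=a_n=0$. As the vector is isotropic, $b_1=0$. The conjugate moves, applied to $(a_1,b_2,\dots,b_n)$, then bring this primitive vector to $e_1$.

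We may therefore assume $Oe_1=e_1$. Then $Of_1$ has $b_1=1$ and its other coordinates are even. The moves of the first kind with $i=1$ and their conjugates fix $e_1$, and they cancel $b_j$ and $a_j$ for $j\geq2$. By isotropy we get $Of_1=f_1$. We conclude by induction on $n$.
\end{proof}

\begin{theorem}\label{thneg}
If $i_2[K]=0$, then $K$ is algebraically concordant to a strongly $-$achiral knot.
\end{theorem}

\begin{proof}
The figure-eight knot is strongly $-$achiral and has Arf invariant 1. Its class is killed by $i_2$ (Proposition \ref{nec}). Adding it if necessary, we may assume that $K$ has Arf invariant zero.

Let $A$ be an even matrix presenting $K$, with $A(1)$ of signature zero. Apply Lemma \ref{lattice} to $A(\tau^2)$, in the variable $\tau$. After a stabilization and an integral congruence, we have $A(1)=H_n$ and
\[
X^*A(\tau^2)X=H_n
\]
for a matrix $X$ over $\Z[\tau^{\pm1}][1/\Delta_K(\tau^2)]$. The matrices $X(1)$ and $X(-1)$ are integral isometries of $H_n$, congruent modulo 2. Multiply $X$ on the right by $X(1)^{-1}$, and then by the inverse of the matrix given by Lemma \ref{level}. We obtain $X(1)=X(-1)=I$.

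Write $X=P+\tau Q$ with $P$ and $Q$ over $R$. Then $P(1)=I$, $Q(1)=0$ and
\[
P^*AP+Q^*AQ=H_n,\qquad Q^*AP=-t\,P^*AQ .
\]
The matrix $B=AQP^{-1}$ satisfies $B(1)=0$ and $B^*=-tB$. Moreover
\[
\begin{pmatrix}A&B\\B^*&-A\end{pmatrix}\cong A\oplus-(A+B^*A^{-1}B)=A\oplus-(P^*)^{-1}H_nP^{-1}.
\]
This has the Witt class of $A$, and Proposition \ref{neg} applies.
\end{proof}

Together with Proposition \ref{nec}, this proves part 1) of Theorem \ref{main}.

\section{The classes of $+$achiral knots}

\subsection{Forms of order two}

Over a field, the forms of order 2 are generated by binary forms attached to sums of two squares, by Pfister's theory (see \cite{Sc}). We need a Hermitian version over $R$, where 2 is not invertible, with control at $t=1$. Put
\[
\Sigma=\{1+N(\beta)\ :\ \beta\in(1-t)R\}.
\]
The identity
\begin{equation}\label{two}
(1+N(\beta))(1+N(\beta'))=N(1+\beta\bar\beta')\left(1+N\Big(\frac{\beta-\beta'}{1+\beta\bar\beta'}\Big)\right)
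\end{equation}
shows that $\Sigma$ is closed under products, up to norms of units. If $c=1+N(\beta)$, then $M(1,\beta)\cong\la1,-c\ra$. The vectors $(1,\beta)$ and $(-\bar\beta,1)$ show that $\la1,1\ra\cong\la c,c\ra$, so $\la1,-c\ra$ has order at most 2 in $W$.

Call a unimodular Hermitian form over $R$ {\it constant} if it is congruent over $R$ to an integral matrix. It is then congruent to its own value at $t=1$, by a matrix equal to $I$ at $t=1$.

\begin{lemma}\label{cancel}
In a constant form, let $v$ be a vector with $\la v,v\ra=\varepsilon=\pm1$. Suppose that, at $t=1$, there is an integral vector $e$ orthogonal to $v(1)$ with $\la e,e\ra=-\varepsilon$. Then $v^\perp$ is constant.
\end{lemma}

\begin{proof}
We may suppose that the matrix of the form is integral. The integral vector $f=v(1)+e$ is isotropic and $\la v,f\ra$ is a unit. Let $f'$ be the multiple of $f$ with $\la v,f'\ra=\varepsilon$. The plane spanned by $v$ and $f$ has the orthogonal basis $v$, $f'-v$, of squares $\varepsilon$ and $-\varepsilon$. Its orthogonal complement is isometric to $f^\perp/Rf$, which is defined over $\Z$. Hence $v^\perp\cong\la-\varepsilon\ra\oplus f^\perp/Rf$ is constant.
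\end{proof}

\begin{proposition}\label{order2}
Let $K$ have Arf invariant zero and let $2[K]=0$. Then there are units $a_i$ of $R_0$ and elements $c_i$ of $\Sigma$ such that
\[
[K]=\partial\sum_{i=1}^n\la a_i\ra\la1,-c_i\ra
\]
and such that $c_1\cdots c_n$ is the product of $\Delta_K$ and of the norm of a unit of $R$.
\end{proposition}

\begin{proof}
1) Let $A$ be an even matrix presenting $K$, with $A(1)$ of signature zero. By Lemma \ref{lattice}, the form $A\oplus A\oplus H_k$ is constant for some $k$. The form $A\oplus H_k\oplus\la1,-1\ra$ is odd of signature zero at $t=1$. Diagonalize it there, and then over $R$ by the Gram--Schmidt process. We get a diagonal matrix $D$, of size $n$, such that $D\oplus D$ is constant and such that $E=D(1)$ has the entries $\varepsilon_i=(-1)^i$.

2) Equip $V=R^n\oplus R^n$ with the form $D\oplus D$ and with the antilinear map $j(x,y)=(-\bar y,\bar x)$. One has
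\[
j^2=-1,\qquad \la ju,jv\ra=\overline{\la u,v\ra},\qquad\la jv,v\ra=0 .
\]
We claim that there is an orthogonal basis $v_1,jv_1,\dots,v_n,jv_n$ with $\la v_i,v_i\ra=\varepsilon_i$ and $v_i(1)=(e_i,0)$.

Suppose that the first $k<n$ pairs are constructed and that their orthogonal complement $V_k$ is constant. It is stable under $j$, and at $t=1$ it is spanned by the remaining basis vectors. Being constant, it contains a vector $v_{k+1}$ as required. Then $jv_{k+1}$ lies in $V_k$, is orthogonal to $v_{k+1}$ and has the same square. If $k+1<n$, two applications of Lemma \ref{cancel} with $e=(e_{k+2},0)$ show that $V_{k+1}$ is constant. The claim follows.

3) Let $P$ and $Q$ be the matrices whose columns are the two components of the $v_i$. Then $P(1)=I$, $Q(1)=0$ and
\[
P^*DP+Q^*DQ=E,\qquad P^TDQ=Q^TDP .
\]
So $B=DQP^{-1}$ is symmetric, $B(1)=0$, and over $R$
\[
M(D,B)\cong D\oplus-(D+B^*D^{-1}B)\cong D\oplus-E .
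\]

4) For the form $M(D,B)$, the same map $j$ satisfies $\la ju,jv\ra=-\overline{\la u,v\ra}$. Hence the orthogonal complement of a $j$-stable plane is $j$-stable. We can thus apply the Gram--Schmidt process to the planes spanned by $(e_i,0)$ and $j(e_i,0)$. It decomposes $M(D,B)$ over $R$ into planes $M(a_i,b_i)$, with $a_i$ a unit and $b_i(1)=0$. Such a plane is congruent over $R$ to $\la a_i\ra\la1,-c_i\ra$, with $c_i=1+N(b_i/a_i)$.

All our congruences are defined over $R$. Comparing determinants gives the last assertion, the sign being fixed by the value at $t=1$.
\end{proof}

\subsection{The prime 2}

The plane $M(a,b)$ has the shape required in the definition of $\E$ only when $b$ is divisible by 2. The next two lemmas show that the only obstruction to reaching this shape is the determinant modulo 2. We use the following remark.

$(*)$ Let $a\in R_0$ with $a(1)=1$. If $a$ is congruent modulo 2 to a norm, then for every $k$ one has $a\equiv N(f)\pmod{2^k}$ for some $f\in R$ with $f(1)=1$.

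Indeed, for $k=1$ it suffices to add an even integer to $f$. If $a/N(f)=1+2^kwr$ with $r\in R_0$, then multiplying $f$ by $1+2^k(t-1)r$ gives the congruence modulo $2^{k+1}$.

\begin{lemma}\label{A}
If $c\in\Sigma$ is congruent modulo 2 to a norm, then $\la1,-c\ra\in\E$.
\end{lemma}

\begin{proof}
Let $c=1+N(\beta)$. By $(*)$, we have $c=N(f)+4r$ with $f(1)=1$, $r\in R_0$ and $r(1)=0$. The element $g=f-\beta$ is a unit. Put $\beta'=\beta+2r/\bar g$. Then
\[
N(\beta'+g)-N(\beta')=N(\beta+g)-N(\beta)+4r=1 .
\]
So $1+N(\beta')$ is a norm, and $\beta'\equiv\beta\pmod 2$. By (\ref{two}), $c$ is equal up to a norm to $1+N(\beta'')$ with $\beta''\in2(1-t)R$. Hence $\la1,-c\ra\cong M(1,\beta'')$ belongs to $\E$.
\end{proof}

\begin{lemma}\label{B}
For every unit $a$ of $R_0$ and every $c\in\Sigma$, one has
\[
\la a\ra\la1,-c\ra\equiv\la1,-c\ra\pmod{\E}.
\]
\end{lemma}

\begin{proof}
The left-hand class does not change if $a$ is multiplied by $-1$ or by a norm. Nor does it change if $a$ is divided by a unit $d=N(x)-cN(y)$. Indeed, the vectors $(x,y)$ and $(c\bar y,\bar x)$ show that $\la1,-c\ra\cong\la d,-cd\ra$.

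1) We first reduce to the case $a(1)=1$ and $a\equiv1\pmod 8$. The ring $\mathcal{O}=R/2R$ is the local ring of $\F_2(t)$ at $t=1$. Consider the Hermitian form $\la1,c,a\ra$ over $\F_2(t)$. It defines a quadratic form in six variables over $\F_2(w)$. Every quadratic form in at least five variables over this field is isotropic (\cite{La}). So there is a primitive isotropic vector $p\in\mathcal{O}^3$. Its value at $t=1$ has exactly two non-zero coordinates.

We can arrange that the third coordinate is one of them. Otherwise $p(1)=(1,1,0)$. For $q=(1,0,1)$, the product $\la q,p\ra$ is then a unit, which we make equal to 1 by rescaling $p$. Write $\la q,q\ra=1+a=wr$ with $r=\bar r\in\mathcal{O}$. Since $w=t+t^{-1}$ in characteristic 2, the vector $q+trp$ is isotropic, and its third coordinate is a unit.

Dividing by the third coordinate, we obtain $a=N(x)+cN(y)$ in $\mathcal{O}$, where exactly one of $x$ and $y$ is a unit. Lift $x$ and $y$ to $R$ so that their values at $t=1$ are 0 and 1 in some order. Then $d=N(x)-cN(y)$ is a unit congruent to $a$ modulo 2. Replacing $a$ by $\pm a/d$, we get $a(1)=1$ and $a\equiv1\pmod2$. By $(*)$ we may then assume $a\equiv1\pmod 8$.

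2) Let $c=1+N(\beta)$. The difference of the two classes in the statement is $M(D,\beta D)$, with $D=\la1,-a\ra$. In the rational basis $(\frac12,\frac12)$, $(1,-1)$, the form $D$ has the matrix
\[
D'=\begin{pmatrix}(1-a)/4&(1+a)/2\\(1+a)/2&1-a\end{pmatrix}.
\]
Its entries are in $R_0$, its diagonal is divisible by 2, and $D'(1)=H_1$. Hence $\beta D'=Y+Y^T$ with $Y$ over $R$ and $Y(1)=0$. So the class of $M(D,\beta D)$, which is that of $M(D',\beta D')$, belongs to $\E$.
\end{proof}

\subsection{Realization}

\begin{theorem}\label{thpos}
Suppose that $2[K]=0$ and that $\Delta_K$ is congruent modulo 2 to a norm. Then $K$ is algebraically concordant to a $+$achiral knot of order 4.
\end{theorem}

\begin{proof}
Write $\Delta_K=N(f)+2wr$ with $f,r\in\Lambda$ and $f(1)=1$. At $t=-1$ we get $\Delta_K(-1)\equiv f(-1)^2\equiv1\pmod8$. So the Arf invariant of $K$ is zero, and Proposition \ref{order2} gives $[K]=\partial\xi$ with $\xi=\sum\la a_i\ra\la1,-c_i\ra$. By Lemma \ref{B},
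\[
\xi\equiv\sum_{i=1}^n\la c_1\cdots c_{i-1}\ra\la1,-c_i\ra=\la1,-c_1\cdots c_n\ra\pmod\E .
\]
Up to norms of units, the product $c_1\cdots c_n$ lies in $\Sigma$ and is equal to $\Delta_K$. By Lemma \ref{A}, we conclude that $\xi\in\E$.

Proposition \ref{pos} now gives a $+$achiral knot $K_1$ of order 4 whose rational Blanchfield form is Witt equivalent to that of $K$ scaled by $1/2$. To remove this factor, observe that $K_1$ satisfies the hypotheses of the theorem: it is achiral and its polynomial is a square in $\F_2[w]$. The same argument applied to $K_1$ gives a $+$achiral knot $K_2$ of order 4 whose form is Witt equivalent to that of $K$ scaled by $1/4$. As $1/4$ is a square, $[K_2]=[K]$.
\end{proof}

\begin{proof}[Proof of parts 2) and 3) of Theorem \ref{main}]
2) A non-zero self-reciprocal polynomial over $\F_2$ is a norm, up to a unit, if and only if each of its self-reciprocal irreducible factors has even exponent. By the Fox--Milnor condition, the parities of these exponents in $\Delta_K$ depend only on $[K]$. So being cyclotomic modulo 2 depends only on $[K]$, and the necessity follows from Proposition \ref{nec}.

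For the converse, let $\ell\geq3$ be odd. Let $s=\sigma_1\cdots\sigma_{\ell-1}$ and $s'=\sigma_1^{-1}\cdots\sigma_{\ell-1}^{-1}$, braids on $\ell$ strands. As in \cite{CoM}, the closure $T_\ell$ of $(ss')^2$ is invariant under a quarter turn followed by the reflection in the projection plane. It is a knot because $\ell$ is odd. Thus $T_\ell$ is $+$achiral, and it has period 2 with linking number $\ell$. By Murasugi's congruence (\cite{Mu}), a knot with such a period has a polynomial
\begin{equation}\label{mur}
\Delta(t)\doteq\Delta_0(t)^2\,(1+t+\dots+t^{\ell-1})\pmod 2,
\end{equation}
where $\Delta_0$ is the polynomial of the quotient knot.

Let $K$ be cyclotomic modulo 2, with $2[K]=0$. Since $\Delta_K(1)=1$, the factor $\psi$ is modulo 2 a product of cyclotomic polynomials $\Phi_d$ with $d>1$ odd. By M\"obius inversion, each of these is, up to squares, a product of polynomials $1+t+\dots+t^{\ell-1}$ with $\ell$ odd. So there is a connected sum $T$ of knots $T_\ell$ such that the polynomial of $K\#T$ is a norm modulo 2. By Theorem \ref{thpos}, $[K\#T]=[K_+]$ with $K_+$ a $+$achiral knot. Then $[K]=[K_+\#T]$.

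3) A sum of achiral knots has order at most 2. Conversely, let $2[K]=0$ and write $C_K(z)=g(z^2)$. By \cite{BC}, there is a strongly $-$achiral knot $K_-$ with Conway polynomial $g(z)g(-z)$, which is congruent to $g(z^2)$ modulo 2. The Alexander polynomial of $K\#K_-$ is therefore congruent to $N(\Delta_K)$ modulo 2. By Theorem \ref{thpos}, $[K\#K_-]=[K_+]$ with $K_+$ a $+$achiral knot of order 4. Hence $[K]=[K_+\#K_-]$.
\end{proof}

\begin{corollary}\label{cor}
Let $\G[2]$ be the subgroup of classes of order at most 2.

1) The achiral knots generate $\G[2]$. Those whose Conway polynomial splits as $F(z)F(-z)$ generate a subgroup of infinite index.

2) Some classes of $\G[2]$ contain no achiral knot.

3) If $[K]\in\G[2]$ and $K$ has genus at most 3, then $K$ is algebraically concordant to a $+$achiral knot.
\end{corollary}

\begin{proof}
1) The first assertion is part 3) of Theorem \ref{main}. For $m\geq1$, apply the construction of Proposition \ref{pos} to $A=1+w$ and $Y=m(1-t)^2$. By (\ref{det}), we get a $+$achiral knot $J_m$ with Conway polynomial $(1+z^2)^2p_m$, where
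\[
p_m=1+2z^2+(1+4m^2)z^4 .
\]
This polynomial is irreducible in $\Z[w]$, as its discriminant is negative. It is irreducible in $\Lambda$, since otherwise it would be a norm, whereas its value $64m^2+9$ at $t=-1$ is not a square. It is irreducible in $\Z[z]$, since otherwise it would split, whereas $1+4m^2$ is not a square.

The parity of the exponent of $p_m$ is therefore a homomorphism $\G\to\Z/2$ which vanishes on the knots with split polynomial. These homomorphisms show that the $[J_m]$ are independent modulo the classes of such knots.

2) By \cite{BC}, there is a $-$achiral knot $J$ with $C_J(z)=(1+z^4)^2-z^2$. Modulo 2 one has $\Delta_J\doteq t^8+t^5+t^4+t^3+1$. This is one of the two irreducible factors of $\Phi_{17}$ over $\F_2$, and both are self-reciprocal. As $\Delta_{J_1}$ is a square modulo 2, the knot $J\#J_1$ is not cyclotomic modulo 2. So its class contains no $+$achiral knot. The factor $p_1$ has odd exponent in its polynomial, so by \cite{H} its class contains no $-$achiral knot either.

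3) A self-reciprocal irreducible polynomial of degree $2d$ over $\F_2$ divides $t^{2^d+1}-1$. For $d\leq3$ it is therefore $\Phi_3$, $\Phi_5$ or $\Phi_9$. Hence $K$ is cyclotomic modulo 2.
\end{proof}

\section{Remarks and Questions}

1) The twist knot $8_1$ has order 2 in $\G$ (\cite{L2}) and Conway polynomial $1-3z^2$. Its class contains a $+$achiral knot, by Corollary \ref{cor}. Every achiral knot in this class is a counterexample to the Kawauchi conjecture.

2) A $+$achiral knot has order at most 2 in the geometric concordance group if and only if it is concordant to its reverse. Does the class of $8_1$ contain a $+$achiral knot which is concordant to its reverse? Such a knot would answer Gordon's question in the negative.

3) Which classes of $\G[2]$ contain an alternating achiral knot? By \cite{EQW}, the quasi-arborescent knots stay in the subgroup of infinite index of Corollary \ref{cor}.

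\section{Appendix: The JSJ decomposition and its symmetry}

We follow the method of Hartley (\cite{H}). Part 2) can also be obtained by reducing modulo 2 the integral identity of Conant (\cite{Co}).

\begin{proposition}\label{nec}
1) If $K$ is $-$achiral, then $i_2[K]=0$.

2) If $K$ is $+$achiral, then $K$ is cyclotomic modulo 2.
\end{proposition}

\begin{proof}
Both conclusions are stable under sums and under the substitutions $t\mapsto t^n$. We may assume that $K$ is non-trivial, and we argue by induction on the number of JSJ pieces of its exterior.

Let $h$ be the symmetry. After an isotopy it preserves the JSJ decomposition, and hence the piece $X$ adjacent to $K$. This piece is the exterior of a link $P\cup\eta_1\cup\dots\cup\eta_r$ in $S^3$, where the $\eta_i$ form a trivial link. One recovers $K$ from $P$ by replacing a neighborhood of each $\eta_i$ by the exterior of a companion $J_i$ (see \cite{Bu}). If $n_i\geq0$ are the winding numbers, then
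\[
[K]=[P]+\sum_i i_{n_i}[J_i],\qquad \Delta_K(t)=\Delta_P(t)\prod_i\Delta_{J_i}(t^{n_i}).
\]

{\it The companions.} Those with $n_i=0$ contribute nothing. Each of the others is the core of a solid torus containing $K$, and inherits its orientation from $K$. The map $h$ permutes these solid tori and acts on the orientations of their cores as it does on that of $K$. An orbit of even length contributes zero to $[K]$ and a square to $\Delta_K$. An orbit of odd length consists of knots which are achiral with the same sign as $K$, and the induction hypothesis applies to them.

{\it The knot $P$.} The piece $X$ is neither a torus knot exterior nor a cable space, because $h$ would change the sign of the non-zero integral slope of the Seifert fibers along $K$. If $X$ is a composing space, then $P$ is trivial. So we may assume that $X$ is hyperbolic and that $P$ is non-trivial. By Mostow rigidity, $h|_X$ is isotopic to a periodic map. It respects meridians and longitudes, and so extends to a periodic map of $(S^3,P)$, again denoted by $h$.

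In the negative case, $h^2$ fixes $P$ pointwise. By the Smith conjecture (\cite{MB}), $h$ is an involution. If it fixes a sphere, then $P$ is the sum of a knot and of its inverse, and $[P]=0$. Otherwise $h$ acts freely on the exterior of $P$ and lifts to a square root of $t$ on the infinite cyclic cover (\cite{HK}). This lift induces an automorphism $u$ of the Alexander module which changes the sign of the Blanchfield form and satisfies $u^2=t$. After adjoining a scalar $\tau$ with $\tau^2=t$, the elements $ux+\tau x$ form a submodule which is isotropic and of half dimension over $\Q$. Hence $i_2[P]=0$.

In the positive case, replace $h$ by an odd power, so that it has order $2^k$. If $k=1$, then $\Delta_P$ is a square (\cite{HK}). If $k\geq2$, consider the orientation-preserving involution $h^{2^{k-1}}$. It has fixed points, since $h$ has some by the Lefschetz formula. Its axis is not $P$, by the Smith conjecture. The axis is then disjoint from $P$, because the involution preserves the orientation of $P$. So $P$ has period 2, and it is cyclotomic modulo 2 by (\ref{mur}).
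\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Borodzik and S. Friedl, The unknotting number and classical invariants I, {\it Algebr. Geom. Topol.} {\bf 15} (2015).

\bibitem{BC} K. Boyle and W. Chen, Negative amphichiral knots and the half-Conway polynomial, {\it Rev. Mat. Iberoam.} {\bf 40} (2024), 581--622.

\bibitem{Bu} R. Budney, JSJ-decompositions of knot and link complements in $S^3$, {\it Enseign. Math.} {\bf 52} (2006).

\bibitem{Co} J. Conant, A proof of the mod 4 Kawauchi conjecture, arXiv:2607.18655.

\bibitem{CoM} J. Conant and V. Manathunga, The Conway polynomial and amphicheiral knots, arXiv:1608.04453.

\bibitem{CM} D. Coray and F. Michel, Knot cobordism and amphicheirality, {\it Comment. Math. Helv.} {\bf 58} (1983), 601--616.

\bibitem{EQW} N. Ermotti, C. V. Quach Hongler and C. Weber, On the Kawauchi conjecture about the Conway polynomial of achiral knots, arXiv:1106.5634.

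\bibitem{H} R. Hartley, Invertible amphicheiral knots, {\it Math. Ann.} {\bf 252} (1980).

\bibitem{HK} R. Hartley and A. Kawauchi, Polynomials of amphicheiral knots, {\it Math. Ann.} {\bf 243} (1979), 63--70.

\bibitem{Ka} A. Kawauchi, Rational-slice knots via strongly negative-amphicheiral knots, {\it Commun. Math. Res.} {\bf 25} (2009).

\bibitem{Ke} C. Kearton, Cobordism of knots and Blanchfield duality, {\it J. London Math. Soc.} {\bf 10} (1975).

\bibitem{KW} M. H. Kim and Z. Wu, On rational sliceness of Miyazaki's fibered, $-$amphicheiral knots, {\it Bull. London Math. Soc.} {\bf 50} (2018).

\bibitem{Ko} K. H. Ko, A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 106} (1989).

\bibitem{La} S. Lang, On quasi algebraic closure, {\it Ann. of Math.} {\bf 55} (1952).

\bibitem{L3} J. Levine, A characterization of knot polynomials, {\it Topology} {\bf 4} (1965).

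\bibitem{L1} J. Levine, Knot cobordism groups in codimension two, {\it Comment. Math. Helv.} {\bf 44} (1969).

\bibitem{L2} J. Levine, Invariants of knot cobordism, {\it Invent. Math.} {\bf 8} (1969).

\bibitem{LM} C. Livingston and P. Melvin, Abelian invariants of satellite knots, in {\it Geometry and Topology}, Lecture Notes in Math. 1167, Springer, 1985.

\bibitem{Lo} D. D. Long, Strongly plus-amphicheiral knots are algebraically slice, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 95} (1984).

\bibitem{MB} J. Morgan and H. Bass (eds.), {\it The Smith Conjecture}, Academic Press, 1984.

\bibitem{Mu} K. Murasugi, On periodic knots, {\it Comment. Math. Helv.} {\bf 46} (1971).

\bibitem{Sc} W. Scharlau, {\it Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem{Sh} J. Shaneson, Wall's surgery obstruction groups for $G\times\Z$, {\it Ann. of Math.} {\bf 90} (1969).

\bibitem{Sw} R. Swan, Projective modules over Laurent polynomial rings, {\it Trans. Amer. Math. Soc.} {\bf 237} (1978).

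\end{thebibliography}

\end{document}
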